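\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon_M}
\newcommand{\nil}{\varnothing}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\ax}[1]{\textbf{Ax.#1}}

\title{A Short Proof of the Kleene Theorem\\ over Pre-Rational Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted automata and weighted expressions over a monoid that is not
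graded involve infinite sums, which may fail to exist. Baudru, Dando,
Lhote, Monmege, Reynier and Talbot proved that, for pre-rational monoids
and rationally additive semirings, these sums all exist and the two
formalisms define the same series. We give a short, self-contained proof
of their theorem. A single induction shows that, over an arbitrary
monoid, all automata are valid exactly when all expressions are, and that
the Kleene theorem then holds. Their result follows by applying this
equivalence twice, once to the trivial monoid and once to the given one.
The preservation of ambiguity is an immediate by-product.
\end{abstract}

\section{Introduction}

The Kleene--Sch\"utzenberger theorem~\cite{Sch61} states that weighted
automata and weighted expressions describe the same series over a free
monoid. Over other monoids, such as the free inverse monoids that model
two-way and tree-walking automata, one element may label infinitely many
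runs. Before the two formalisms can be compared, one must then show that
they are \emph{valid}, meaning that the sums defining their semantics
exist (see~\cite{LoSa13} for a general study of this issue).

Baudru \emph{et al.}~\cite{BDL22} did so for \emph{pre-rational} monoids
and for the \emph{rationally additive} semirings of \'Esik and
Kuich~\cite{EsKu02}: all automata and all expressions are valid, and they
define the same series. Their proof, the only one we know of, goes
through unambiguous Boolean expressions~\cite{BooEve71}. One induction on
such expressions shows that weights can be summed over a rational
language. A second one, carried out in both directions, compares these
sums with the semantics of weighted expressions. Two further inductions
reduce every weighted expression to an unambiguous one, by indexing its
atoms and adding a marker after each star. The two translations are then
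derived from these results and from~\cite{BooEve71}.

Our proof needs no unambiguous expressions, indices or markers, and no
separate induction for the existence of sums. Definitions are recalled in
Sections~\ref{sec:def} and~\ref{sec:WA}, and the argument then runs as
follows.
\begin{enumerate}
\item In Section~\ref{sec:multi}, we expand automata and expressions into
  multisets of monomials, without adding any weights. State elimination,
  read forwards and backwards, shows that both formalisms yield the same
  multisets.
\item In Section~\ref{sec:kleene}, we deduce that, over any monoid, all
  automata are valid if and only if all expressions are. Validity is
  obvious for expressions over the trivial monoid $\mathbf 1$, and it
  propagates along the chain
  \[
    \text{expressions over }\mathbf 1\;\Rightarrow\;
    \text{automata over }\mathbf 1\;\Rightarrow\;
    \text{automata over }M\;\Rightarrow\;
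    \text{expressions over }M,
  \]
  in which only the middle step uses pre-rationality.
\item In Section~\ref{sec:amb}, we observe that the translations preserve
  ambiguity.
\end{enumerate}
The only outside facts we use are that the rational languages are those
accepted by deterministic finite automata, and that they are closed under
intersection.

Several ingredients are borrowed. Proposition~\ref{prop:multi} is the
classical Kleene theorem with multiplicities in $\N\cup\{\infty\}$
(see~\cite{Saka09}), which we prove in full. State elimination is due to
Brzozowski and McCluskey~\cite{BrMc63}, and our backward reading of it is
a variant of the construction of Ott and Feinstein~\cite{OtFe61} (see
also~\cite{GuFe08}). Sakarovitch~\cite{Saka15} stresses that this part of
Kleene's theorem does not depend on the structure in which labels are
taken. Counting before evaluating is also in the spirit of~\cite{EsKu02},
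where the free rationally additive semirings are described by rational
series over $\N\cup\{\infty\}$, and where the validity of automata over
$\mathbf 1$ essentially appears, in terms of matrices. Finally, the middle
step of the chain comes from~\cite{BDL22}, and the partitions we use in
Lemma~\ref{lem:transfer} also underlie the computations of that paper.
What we add is the equivalence stated in Lemma~\ref{lem:transfer}, and
the observation that using it twice gives the whole theorem.

\section{Monoids and Semirings}\label{sec:def}

We write $\eps$ for the neutral element of a monoid $M$. Semirings need
not be commutative, and ``countable'' includes finite and empty.

\begin{definition}[\cite{BDL22}]
  A monoid $M$ is \emph{pre-rational} if $\mu^{-1}(m)$ is a rational
  language whenever $A$ is a finite alphabet, $\mu\colon A^*\to M$ is a
  morphism and $m\in M$.
\end{definition}

\begin{definition}[\cite{EsKu02}]
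  A semiring $\K$ is \emph{rationally additive} if some countable
  families $(\alpha_i)_{i\in I}$ in $\K$ are assigned a sum
  $\sum_{i\in I}\alpha_i\in\K$, subject to the following axioms.
  \begin{description}
  \item[Ax.1] Finite families have their usual sum.
  \item[Ax.2] The sum $\sum_{n\geq0}\alpha^n$ exists for all
    $\alpha\in\K$.
  \item[Ax.3] If $s=\sum_i\alpha_i$ exists and $\beta\in\K$, then
    $\sum_i\beta\alpha_i$ and $\sum_i\alpha_i\beta$ exist, with values
    $\beta s$ and $s\beta$.
  \item[Ax.4--5] (\emph{Grouping.}) Suppose that $I$ is split into
    countably many disjoint blocks $(I_j)_{j\in J}$, and that every block
    has a sum $r_j=\sum_{i\in I_j}\alpha_i$. If one of
    $\sum_{j\in J}r_j$ and $\sum_{i\in I}\alpha_i$ exists, then both
    exist and they are equal.
  \end{description}
\end{definition}

From now on, $\K$ is rationally additive. Grouping with blocks of size at
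most one shows that reindexing a family, or inserting or deleting zeros,
affects neither the existence nor the value of its sum.\footnote{Allowing
  empty blocks is not an extra assumption. An infinite family of zeros
  has sum $0\times\sum_n1^n=0$, so the zeros of a family can be absorbed
  into the block of any non-zero term.} As $M$ may be uncountable, we also
allow arbitrary index sets when only countably many terms are non-zero,
the others being ignored.

If $\sum_i\alpha_i$ and $\sum_j\beta_j$ exist, then two uses of \ax3,
followed by grouping, show that the following sums exist and are equal:
\begin{equation}\label{eq:prod}
  \Big(\sum_i\alpha_i\Big)\Big(\sum_j\beta_j\Big)
  =\sum_i\sum_j\alpha_i\beta_j=\sum_{(i,j)}\alpha_i\beta_j .
\end{equation}

\section{Series, Weighted Automata and Weighted Expressions}\label{sec:WA}

Let $M$ be any monoid. A \emph{series} is a mapping from $M$ to $\K$.

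\begin{definition}
  A \emph{$\K$-automaton over $M$} is a tuple $\Ac=(Q,I,\Delta,F)$, where
  $Q$ and $\Delta$ are finite sets of states and transitions, and
  $I,F\subseteq Q$ are the initial and final states. Each transition $d$
  has a source and a target in $Q$, a label $\lambda(d)\in M$ and a
  weight $\pi(d)\in\K$.
\end{definition}

We extend $\lambda$ and $\pi$ multiplicatively to $\Delta^*$. An
\emph{accepting run} is a non-empty sequence of consecutive transitions
leading from $I$ to $F$. These runs form a rational language
$R_\Ac\subseteq\Delta^*$. We set
\[
  \sem\Ac(m)=\sum_{w\in R_\Ac\cap\lambda^{-1}(m)}\pi(w),
\]
and call $\Ac$ \emph{valid} if this sum exists for each $m\in M$.

\begin{definition}
  The \emph{$\K$-expressions over $M$} are built from the \emph{atoms}
  $k\in\K$, $m\in M$ and $\nil$ with the operators $U+V$, $U\cdot V$ and
  $U^*$.
\end{definition}

The series $\sem k$ has value $k$ at $\eps$, the series $\sem m$ has
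value $1$ at $m$, and both vanish elsewhere. The series $\sem\nil$ is
zero. Writing $U^0=1$ and $U^{n+1}=U\cdot U^n$, we set
\begin{equation}\label{eq:sem}
  \begin{gathered}
    \sem{U+V}(m)=\sem U(m)+\sem V(m),\\
    \sem{U\cdot V}(m)=\sum_{m_1m_2=m}\sem U(m_1)\,\sem V(m_2),\qquad
    \sem{U^*}(m)=\sum_{n\geq0}\sem{U^n}(m).
  \end{gathered}
\end{equation}
An expression is \emph{valid} if these rules define, at each $m\in M$,
its semantics and that of its subexpressions.

These definitions are slightly more liberal than those of~\cite{BDL22},
in two ways. First, two transitions may have the same source, target,
label and weight. This never happens in the automata that we build from
expressions. Second, we have added the atom $\nil$. It can be replaced by
$0\in\K$ without changing validity or semantics. Hence
Theorem~\ref{thm:main} below also holds with the original definitions.

\section{Multisets of Monomials}\label{sec:multi}

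In this section, $M$ is still arbitrary and no sum is taken in $\K$. A
\emph{monomial} is a pair $(m,k)\in M\times\K$, with \emph{label} $m$ and
\emph{weight} $k$. Monomials are multiplied componentwise. A
\emph{multiset} is a countable family of monomials, considered up to
reindexing. The sum of countably many multisets is their disjoint union,
the product of $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ is
$(x_iy_j)_{(i,j)\in I\times J}$, and $X^*=\sum_{n\geq0}X^n$. These
operations are always defined. By the canonical bijections between index
sets, sums can be regrouped freely, and the product is associative, has
unit $\{(\eps,1)\}$ and distributes over countable sums.

\begin{definition}
  The \emph{expansion} of an automaton $\Ac$ is the multiset
  $\ex\Ac=(\lambda(w),\pi(w))_{w\in R_\Ac}$. The \emph{expansion} of an
  expression is given by
  \begin{gather*}
    \ex k=\{(\eps,k)\},\qquad \ex m=\{(m,1)\},\qquad \ex\nil=\{\,\},\\
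    \ex{U+V}=\ex U+\ex V,\qquad \ex{U\cdot V}=\ex U\ex V,\qquad
    \ex{U^*}=\ex U^*.
  \end{gather*}
\end{definition}

For instance, if $M=\{a\}^*$, the monomial $(a,1)$ occurs twice in
$\ex{a+a}$ and infinitely often in $\ex{(a^*)^*}$.

\begin{proposition}\label{prop:multi}
  A multiset is the expansion of an automaton if and only if it is the
  expansion of an expression.
\end{proposition}

Both directions go through the same intermediate object. A \emph{network}
$G$ consists of a finite set $Q$ of states, an extra state $o\notin Q$,
and an expression $G_{pq}$ for all $p,q\in Q\cup\{o\}$. For a sequence of
at least two states, we write
$G(q_0\cdots q_n)=\ex{G_{q_0q_1}}\cdots\ex{G_{q_{n-1}q_n}}$, and we let
\[
  \ex G=\sum_{u\in Q^*}G(o\,u\,o).
\]
In particular, $\ex G=\ex{G_{oo}}$ when $Q$ is empty. \emph{Eliminating}
a state $r\in Q$ yields the network $G'$ on $Q\setminus\{r\}$ defined by
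\[
  G'_{pq}=G_{pq}+G_{pr}\cdot G_{rr}^*\cdot G_{rq}.
\]

\begin{lemma}\label{lem:elim}
  Eliminating a state does not change $\ex G$.
\end{lemma}
\begin{proof}
  We have $\ex{G'_{pq}}=\sum_{j\geq0}G(p\,r^jq)$. By distributivity, for
  $n\geq 0$ and $q_1,\dots,q_n\in Q\setminus\{r\}$,
  \[
    G'(o\,q_1\cdots q_n\,o)=\sum_{j_0,\dots,j_n\geq0}
    G(o\,r^{j_0}q_1r^{j_1}\cdots q_nr^{j_n}\,o).
  \]
  It remains to sum over the words $q_1\cdots q_n$, since each word of
  $Q^*$ is of the form $r^{j_0}q_1r^{j_1}\cdots q_nr^{j_n}$ in exactly
  one way.
\end{proof}

\noindent\textbf{From Automata to Expressions.}
Let $\Ac=(Q,I,\Delta,F)$. For $p,q\in Q$, let $G_{pq}$ be the sum of the
expressions $\lambda(d)\cdot\pi(d)$ over the transitions $d$ from $p$ to
$q$, and let $G_{oq}$ be the same sum over the transitions from $I$ to
$q$, an empty sum being $\nil$. Let $G_{po}$ be $1$ if $p\in F$ and
$\nil$ otherwise, and let $G_{oo}=\nil$.\footnote{If one prefers to count
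  the empty sequence as an accepting run when $I$ meets $F$, it suffices
  to take $G_{oo}=1$ in that case.} Then $G(o\,q_1\cdots q_n\,o)$ lists
the monomials of the accepting runs whose successive targets are
$q_1,\dots,q_n$, so that $\ex G=\ex\Ac$. Eliminating all the states of
$Q$ leaves a single expression, whose expansion is $\ex\Ac$.

\medskip
\noindent\textbf{From Expressions to Automata.}
Given $W$, start from the network with $Q$ empty and $G_{oo}=W$. As long
as some entry $G_{pq}$ is not an atom, add a fresh state $r$ and set four
entries as follows, the other entries involving $r$ being $\nil$:
\[
  \begin{array}{c|cccc}
    \text{old }G_{pq} & \text{new }G_{pq} & G_{pr} & G_{rr} & G_{rq}\\\hline
    U+V      & U    & V & \nil & 1\\
    U\cdot V & \nil & U & \nil & V\\
    U^*      & \nil & 1 & U    & 1
  \end{array}
\]
Since $\ex{\nil^*}=\ex1$, eliminating $r$ would give every entry its
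former expansion. By Lemma~\ref{lem:elim}, $\ex G$ thus remains equal to
$\ex W$. Each step removes one operator symbol, so we reach a network
whose entries are all atoms. Turn each entry $G_{pq}\neq\nil$ into a
transition from $p$ to $q$ carrying the unique monomial of $\ex{G_{pq}}$.
Then split $o$ into an initial state, which takes its outgoing
transitions, and a final state, which takes its incoming ones. The
accepting runs are exactly the sequences $o\,u\,o$, with $u\in Q^*$, that
meet no entry $\nil$. The expansion of this automaton is therefore
$\ex G=\ex W$, and Proposition~\ref{prop:multi} is proved.\qed

\section{A Kleene-Like Theorem}\label{sec:kleene}

We now prove the main theorem of~\cite{BDL22}, together with the two
validity theorems on which it rests.

\begin{theorem}[\cite{BDL22}]\label{thm:main}
  If $\K$ is rationally additive and $M$ is pre-rational, then all
  $\K$-automata and all $\K$-expressions over $M$ are valid, and the two
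  formalisms define the same series.
\end{theorem}

The key is the following equivalence, which assumes nothing about the
monoid.

\begin{lemma}\label{lem:transfer}
  Let $M$ be any monoid. All $\K$-automata over $M$ are valid if and only
  if all $\K$-expressions over $M$ are valid. In this case, the two
  formalisms define the same series.
\end{lemma}
\begin{proof}
  For a multiset $X$, let $X[m]$ be the sum, if it exists, of the weights
  of its monomials with label $m$. Thus $\sem\Ac(m)$ is $\ex\Ac[m]$ by
  definition. Assume that all automata are valid, or that all expressions
  are. Using Proposition~\ref{prop:multi} in the first case, we obtain:
  \begin{equation}\label{eq:one}
    \text{for all $W$ and $m$, at least one of $\ex W[m]$ and
      $\sem W(m)$ exists.}
  \end{equation}
  Call $W$ \emph{good} if, for all $m$, both exist and they are equal. By
  Proposition~\ref{prop:multi}, the whole lemma follows once we show that
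  every expression is good.

  Atoms are good. Let $U$ and $V$ be good, let $W$ be $U+V$, $U\cdot V$
  or $U^*$, and let $m\in M$. It suffices to split the monomials of
  $\ex W$ with label $m$ into countably many blocks whose sums exist and
  are, up to zeros, the terms of the sum defining $\sem W(m)$
  in~\eqref{eq:sem}. Indeed, \eqref{eq:one} and grouping then show that
  $W$ is good.
  \begin{itemize}
  \item For $U+V$, take one block from $\ex U$ and one from $\ex V$.
    Their sums are $\sem U(m)$ and $\sem V(m)$.
  \item For $U\cdot V$, take a block for each label $m_1$ occurring in
    $\ex U$ and each label $m_2$ occurring in $\ex V$ such that
    $m_1m_2=m$. It consists of the products of monomials with these two
    labels, and its sum is $\sem U(m_1)\,\sem V(m_2)$
    by~\eqref{eq:prod}. Any other factorisation of $m$ contributes zero
    to~\eqref{eq:sem}, as one of the two factors is an empty sum.
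  \item For $U^*$, take one block from each $\ex U^n=\ex{U^n}$. By the
    previous case, all the expressions $U^n$ are good, so this block has
    sum $\sem{U^n}(m)$.\qedhere
  \end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Over the trivial monoid $\mathbf 1$, a series is an element of $\K$,
  and the three operations of~\eqref{eq:sem} are $\alpha+\beta$,
  $\alpha\beta$ and $\sum_n\alpha^n$. All expressions over $\mathbf 1$
  are thus valid, by \ax1 and \ax2. By Lemma~\ref{lem:transfer}, so are
  all automata over $\mathbf 1$.

  Now let $\Ac$ be an automaton over $M$ and let $m\in M$. As $M$ is
  pre-rational, the language $L=R_\Ac\cap\lambda^{-1}(m)$ is accepted by
  a deterministic finite automaton over the alphabet $\Delta$. View it as
  an automaton over $\mathbf 1$, in which a transition reading $d$ has
  weight $\pi(d)$. It has one accepting run, of weight $\pi(w)$, for each
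  $w\in L$. Its validity therefore means that
  $\sum_{w\in L}\pi(w)=\sem\Ac(m)$ exists.

  Hence all automata over $M$ are valid, and Lemma~\ref{lem:transfer},
  applied this time to $M$, gives the rest of the statement.
\end{proof}

\section{Preserving Ambiguity}\label{sec:amb}

Following~\cite{BDL22}, the \emph{ambiguity}
$\amb(\Ac,m)\in\N\cup\{\infty\}$ is the number of accepting runs of
$\Ac$ with label $m$. The ambiguity $\amb(W,m)$ is obtained by replacing
each atom $k\in\K$ of $W$ with $1$ and evaluating~\eqref{eq:sem} in
$\N\cup\{\infty\}$.

\begin{corollary}
  Both translations of Section~\ref{sec:multi} preserve the ambiguity at
  every $m\in M$.
\end{corollary}
\begin{proof}
  The ambiguity at $m$ is the number of monomials with label $m$ in the
  expansion. For automata this is the definition, and for expressions the
  two numbers obey the same inductive rules. Both translations preserve
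  expansions.
\end{proof}

The atom $\nil$ can be avoided here too. Rewriting $U+\nil$ and $\nil+U$
to $U$, $U\cdot\nil$ and $\nil\cdot U$ to $\nil$, and $\nil^*$ to $1$
preserves expansions. This removes every occurrence of $\nil$, except in
the degenerate case of an automaton without any accepting run.

\section{Conclusion}

Each hypothesis of Theorem~\ref{thm:main} has one role in this proof. The
translations need none of them. Distributivity and grouping carry
validity from one formalism to the other. Geometric sums settle the
trivial monoid, and pre-rationality reduces each coefficient of an
automaton to that case.

Lemma~\ref{lem:transfer} is not limited to pre-rational monoids. For
example, it also gives the known Kleene theorem over an arbitrary monoid
when all countable sums exist in $\K$~\cite{Saka09}. For any other pair
of a monoid and a rationally additive semiring, the validity of automata
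is the only point left to check.

\end{document}
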